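\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Sharp thresholds for the variance]{Sharp thresholds for the variance of closed geodesics and of lattice points on spheres}
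\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For almost all discriminants $D$, we determine at every scale the size of the variance of closed geodesics in a random ball of radius $R$ on the modular surface. The asymptotic conjectured by de Faveri holds for all $R\le(\log D)^{-1-\delta}$, while for $R\ge(\log D)^{-1}$ the variance is $\sqrt D R^4(\log D)^{1+o(1)}$. For lattice points on the sphere of radius $\sqrt n$ and almost all squarefree $n\equiv3\pmod 8$, the asymptotic conjectured by Bourgain, Rudnick, and Sarnak holds for all caps of area at most $(\log n)^{-1/2-\delta}$, and fails for caps of area at least $(\log n)^{-1/2+\delta}$. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma:=\PSL_2(\Z)$. For a squarefree fundamental discriminant $D>1$, let $\Lambda_D$ be the set of closed geodesics on $\Gamma\backslash\H$ attached to the narrow ideal classes of $\Q(\sqrt D)$. Their total length is $2\sqrt DL(1,\chi_D)$, and they equidistribute by a theorem of Duke \cite{Duke}. Let $\Var(r,R;\Lambda_D)$ be the variance of the length of $\Lambda_D$ inside an annulus with radii $r<R$, whose center is uniformly distributed on $\Gamma\backslash\H$. From a model of random geodesic segments, de Faveri \cite{dF} conjectured that
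\begin{equation}\label{dFconj}
\Var(r,R;\Lambda_D)\sim\frac{64}{\pi}\sqrt D\,L(1,\chi_D)R^3\,\mathbf G\Big(\frac rR\Big)
\end{equation}
whenever $R\le D^{-\delta}$. Here $\mathbf G(w):=1+w^3+(1-w^2)\mathbf K(w)-(1+w^2)\mathbf E(w)$ is built from complete elliptic integrals; it is positive on $[0,1)$, and $\mathbf G(0)=1$. He proved \eqref{dFconj} for $R\le D^{-5/12-\delta}$ and $R-r\gg R$, and showed that any exponent below $1/3$ would give sub-Weyl subconvexity.

The question originates on the sphere. For squarefree $n\equiv3\pmod8$, project the $N_n=\frac{24}\pi\sqrt nL(1,\chi_{-n})$ integer solutions of $x_1^2+x_2^2+x_3^2=n$ to the unit sphere. Let $\Var(R;n)$ be the variance of the number of these points in a random cap of radius $R$, and let $\sigma_R:=\sin^2(R/2)$ be the normalized area of the cap. Bourgain, Rudnick, and Sarnak \cite{BRS} conjectured that
\begin{equation}\label{BRSconj}
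\Var(R;n)\sim N_n\sigma_R
\end{equation}
for $N_n^{-1+\delta}\le\sigma_R\le N_n^{-\delta}$, as for independent random points. Upper bounds are known under the Lindel\"of hypothesis \cite{BRS}, under the Riemann hypothesis \cite{Shu}, and on average over $n$ \cite{Lut}. Humphries and Radziwi{\l}{\l} \cite{HR} proved the analogue of \eqref{BRSconj} for certain thin annuli. They also showed that \eqref{BRSconj} fails for almost all $n$ if $\sigma_R=(\log n)^{-\delta}$ with $0<\delta<1/16$, and raised the problem of locating the threshold.

We find the threshold in both problems, for almost all discriminants. In both theorems the exceptional set does not depend on $R$.

\begin{theorem}\label{geo_thm}
Fix $\delta>0$ and the ratio $r/R\in[0,1)$. There is $c>0$ such that the following hold for all squarefree fundamental discriminants $D>1$ outside a set of density zero.

(a) For every $0<R\le(\log D)^{-1-\delta}$,
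\[
\Var(r,R;\Lambda_D)=\frac{64}{\pi}\sqrt D\,L(1,\chi_D)R^3\,\mathbf G\Big(\frac rR\Big)\big(1+O(R^c)\big).
\]

(b) For every $0<R\le1$,
\[
(\log D)^{-\delta}\le\frac{\Var(r,R;\Lambda_D)}{\sqrt D\,R^3(1+R\log D)}\le(\log D)^{\delta}.
\]
\end{theorem}

\begin{theorem}\label{sph_thm}
Fix $\delta>0$. There is $c>0$ such that the following hold for all squarefree $n\equiv3\pmod8$ outside a set of density zero.

(a) For every $0<R\le(\log n)^{-1/4-\delta}$ we have $\Var(R;n)=N_n\sigma_R(1+O(R^c))$.

(b) For every $R=(\log n)^{-\beta}$ with $0\le\beta\le1/4$,
\[
\Var(R;n)\le N_n\sigma_R(\log n)^{-e(\beta)+\delta},\qquad
e(\beta):=\begin{cases}\frac16-\beta&\text{if }0\le\beta\le\frac19,\\ \frac12(1-2\sqrt\beta)^2&\text{if }\frac19\le\beta\le\frac14.\end{cases}
\]
\end{theorem}

Since $e(\beta)>0$ for $\beta<1/4$, and $L(1,\chi_D)=(\log D)^{o(1)}$ for almost all $D$, parts (b) show that the exponents $1$ and $1/4$ in parts (a) are best possible. The two thresholds have different causes. Beyond its threshold the variance of closed geodesics is too large, because of the cusp. That of lattice points is too small, because the mean of a central $L$-value is carried by values too rare to be seen in a small family.

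Both variances are averages of $L(\frac12,f)L(\frac12,f\otimes\chi_D)$ over about $R^{-2}$ cusp forms $f$. Our main tool, Theorem~\ref{prop_thm}, says that an asymptotic for such an average at discriminants of size $R^{-3/2}$ propagates to almost all discriminants up to $\exp(R^{-4+\delta})$. At the starting size, \eqref{dFconj} is de Faveri's theorem and \eqref{BRSconj} is trivial. The difficulty is that the family can have as few as $(\log|D|)^{1/2+\delta}$ members, so we cannot lose any fixed power of $\log|D|$.

Several ingredients are borrowed. Proposition~\ref{LS} extends to a growing family of forms the method of X.~Li \cite{Li24} for a single form, which builds on \cite{HB,SY}. Conditioning on as many small primes as the length of a character sum permits is an idea of Harper \cite{Har}. The first moment in Section~\ref{upper_sec} is computed as in Iwaniec \cite{Iwa}, and used as in Radziwi{\l}{\l}--Soundararajan \cite{RS} and \cite{HR}. The lower bound in Section~\ref{cont_sec} uses Kistler's multiscale second moment method \cite{Kis}, as applied to $\zeta$ in \cite{ABBRS}.

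\section{Background and notation}

\subsection{Conventions}

Throughout, $\eps$ is arbitrarily small, $A$ is arbitrarily large, and implied constants may depend on them. When a large parameter $T$ is present, \emph{negligible} means $O_A(T^{-A})$. We write $m\sim M$ for $M/2<m\le M$, and $\flat$ restricts a sum to squarefree integers. From now on $n,m,\ell$ and primes $p$ are odd unless stated otherwise, and $\chi_d(n):=(\frac dn)$ for $d\in\Z$. Put
\[
\|F\|_X^2:=\frac1X\sumflat_{|d|\le X}|F(d)|^2,\qquad \LL:=\log X.
\]
Let $\D$ be the set of squarefree integers with a fixed sign and a fixed residue $1$ or $5$ modulo $8$, and let $\D(X):=\{D\in\D:|D|\sim X\}$. The root mean square over $\D(X)$ is $\|\cdot\|_{\D(X)}$, and \emph{most} means all but $o(X)$ elements of $\D(X)$. For most $D$ we have $|\log L(1,\chi_D)|\le\log\log\LL$, by \cite{GS}.

Fix a smooth $W\ge0$ supported in $[\frac12,2]$ with $\sum_{j\in\Z}W(x/2^j)=1$ for $x>0$. If $F$ is smooth with bounded derivatives, then $W(x)F(x)=W(x)\int\widetilde F(t)x^{-it}\,dt$ with $\widetilde F$ rapidly decaying. We refer to this, in one or two variables, as \emph{separating variables}.

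\subsection{Cusp forms and their twists}

Let $\F$ be either the set of Hecke--Maa{\ss} cusp forms for $\Gamma$, or the set of holomorphic newforms of level $2$. Let $T_f\ge2$ be the spectral parameter or the weight, and let $\F(T):=\{f:T_f\le T\}$, so that $\#\F(T)\ll T^2$. Let $\nu_f$ be completely multiplicative, with $\nu_f(p)$ the larger absolute value of the two Satake parameters. Then $\lambda_f(n)\ll n^\eps\nu_f(n)$, and $\nu_f(n)\le n^\theta$ with $\theta:=7/64$ by \cite{Kim}. In what follows $f,g\in\F(T)$ and $\tau:=T+|t|$.

The $L$-functions of $\sym^2f$, $f\times g$ and $\sym^2f\times\sym^2f$ satisfy the convexity bound uniformly \cite{Li10}, and $L(1,\sym^2f)=T_f^{o(1)}$ \cite{HL}. The logarithm of the third has nonnegative coefficients, and $\nu_f(p)^4\ll1+\lambda_f(p^2)^2$. Hence, for fixed $B$ and $0<\sigma\le1$,
\begin{equation}\label{euler}
\prod_p\Big(1+\frac{B\nu_f(p)^4}{p^{1+\sigma}}\Big)\ll T^\eps\sigma^{-O_B(1)}.
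\end{equation}
Our forms are not dihedral and are not twists of one another, so $L(s,f\times g)$ has a standard zero-free region with no exceptional zero \cite{HL,Ram,RW}. By \cite[Theorem 5.13]{IK} and partial summation, for $x>y\ge\exp((\log T)^4)$, $\Re s\ge0$ and $|s|\le10T$,
\begin{equation}\label{PNT}
\sum_{y<p\le x}\frac{\lambda_f(p)\lambda_g(p)}{p^{1+s}}=\delta_{f,g}\int_y^x\frac{d\xi}{\xi^{1+s}\log\xi}+O_A(T^{-A}),\qquad
\sum_{y<p\le x}\frac{\lambda_f(p^2)}{p^{1+s}}\ll_AT^{-A}.
\end{equation}
We use the spectral large sieve \cite[Theorem 2]{DI} and the quadratic large sieve \cite{HB}:
\begin{equation}\label{sieves}
\sum_{m\le M}\Big|\sum_{f\in\F(T)}\alpha_f\lambda_f(m)\Big|^2\ll(MT)^\eps(M+T^2)\|\alpha\|_2^2,\qquad
\Big\|\sumflat_{m\le M}a_m\chi_d(m)\Big\|_X^2\ll M^\eps\Big(1+\frac MX\Big)\|a\|_2^2.
\end{equation}
(For $X\ge M^2$ the second bound follows from \eqref{exact} below, so no factor $X^\eps$ is needed.)

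For squarefree $d$ let $L(s,f,d):=\sum_n\lambda_f(n)\chi_d(n)n^{-s}$. This is the twisted $L$-function without its Euler factor at $2$, and it satisfies
\begin{equation}\label{FE}
L(\half+s,f,d)=|d|^{-2s}\gamma_f(s)L(\half-s,f,d).
\end{equation}
The factor $\gamma_f$ depends on $d$ only through its sign and its square class in $\Q_2^\times$. It is holomorphic for $\Re s\le\frac14$, and there $\gamma_f(s)\ll1+(T+|s|)^{-2\Re s}$ in vertical strips. In particular the root number is constant on $\D$. If it is $-1$ the central values vanish and we discard $f$. Otherwise, for $D\in\D$,
\begin{equation}\label{AFE}
L(\half,f\otimes\chi_D)=\sum_n\frac{\lambda_f(n)\chi_D(n)}{\sqrt n}V_f\Big(\frac n{|D|}\Big),\qquad V_f(x)=\frac1{2\pi i}\int_{(1)}\mathcal V_f(s)x^{-s}\frac{ds}s.
\end{equation}
Here $\mathcal V_f$, which includes the Euler factor at $2$, is holomorphic for $\Re s\ge-\frac14$ and is $\ll T_f^{\Re s}e^{-|\Im s|}$ in vertical strips. Also $v_f:=\mathcal V_f(0)\asymp1$. All central values are nonnegative \cite{Guo}.

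\subsection{Spectral expansion of the variances}

Let $0<R\le1$ and $c_f:=L(\frac12,f)/L(1,\sym^2f)$. For closed geodesics, \cite[Lemma 2.20]{HR} gives
\[
V(D,R):=\frac{\pi\Var(r,R;\Lambda_D)}{64\sqrt DR^3\mathbf G(r/R)}=V_0(D,R)+V_1(D,R),
\]
where
\begin{equation}\label{spec}
V_0=\sum_{f\in\F}c_f\Omega_R(f)L(\half,f\otimes\chi_D),\qquad
V_1=\frac1{2\pi}\int_\R\Big|\frac{\zeta(\half+it)L(\half+it,\chi_D)}{\zeta(1+2it)}\Big|^2\Omega_R(t)\,dt,
\end{equation}
and $\Omega_R(f)=\Omega_R(T_f)$. The weight $\Omega_R(t)$ is $R^{-3}h_{r,R}(t)^2$ times a function of $t$ of size $\asymp(1+|t|)^{-1}$, with $h_{r,R}(t)=2\pi\int_r^RP_{-1/2+it}(\cosh u)\sinh u\,du$. By \cite[Section 3]{dF} and Mehler's integral for the Legendre function,
\begin{equation}\label{geo_wt}
\Omega_R(t)\ll R(1+|t|)^{-1}(1+R|t|)^{-3},\qquad \Omega_R(t)\gg R\quad\text{for }|t|\le1.
\end{equation}

On the sphere put $D=-N$, where $N$ is the integer represented, and $V(D,R):=\pi\Var(R;N)/(24\sqrt N\sigma_R)$. Take an orthonormal Hecke basis of spherical harmonics. The Weyl sum of a basis element of degree $j\ge1$ either vanishes for all $N$, or has square $C\sqrt Nc_fL(\frac12,f\otimes\chi_D)$. Here $C$ is absolute and $f$ is the corresponding newform of level $2$ and weight $2j+2$ \cite[Lemma 2.16]{HR}. So $V=V_0$ has the form \eqref{spec}, and we set $V_1:=0$. Now $\Omega_R(f)$ is zero or a constant times $\sigma_R^{-1}(\int_0^RP_j(\cos u)\sin u\,du)^2$, whence
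\begin{equation}\label{sph_wt}
\Omega_R(f)\ll R^2(1+RT_f)^{-3}.
\end{equation}

Both Legendre functions are bounded by $1$. Therefore, in both problems,
\begin{equation}\label{wt}
0\le\Omega_R(f)\ll\frac R{T_f}(1+RT_f)^{-2},\qquad R\,\frac{\partial\Omega_R(f)}{\partial R}\ll\frac R{T_f}(1+RT_f).
\end{equation}
Moreover, there is $\eps_0>0$ such that for all $D\in\D(X)$,
\begin{equation}\label{seed}
V(D,R)=L(1,\chi_D)+O(R^{\eps_0})\qquad\text{if }R\le X^{-3/5}.
\end{equation}
For closed geodesics this is \cite[Theorem 2]{dF}, with the power saving recorded in the remarks after it. On the sphere such a cap contains at most one point, so the variance is $\mu(1-\mu)$, where the mean $\mu$ is $\ll X^{1/2+\eps}R^2$.

\subsection{Random characters}

Let $\x$ be completely multiplicative, with the $\x(p)$ independent, symmetric, valued in $\{0,\pm1\}$, and $\P(\x(p)=0)=1/p$. Define $\x'$ in the same way with $1/(p+1)$ in place of $1/p$. Fix a Schwartz function $\Phi\ge0$, positive on $[-1,1]$, with $\int\Phi=1$ and $\widehat\Phi$ supported in $(-1,1)$. Write $\P_X$ and $\E_X$ for the probability measure $X^{-1}\Phi(d/X)$ on all $d\in\Z$. By Poisson summation,
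\begin{equation}\label{exact}
\E_X\,\chi_d(n)=\E\,\x(n)\qquad\text{for }n\le X.
\end{equation}
The proportion of $\D(X)$ lying in any given set is $\ll$ the $\P_X$-probability of that set.

\begin{lemma}[Linear forms]\label{cutoff}
Let $T$ be large, $\Lambda:=\log T$ and $T\le z\le X^{1/\Lambda^5}$. Let $P=\sum_{p\le z}a_p\chi_d(p)$ with real $|a_p|\le1$ and $\sum a_p^2\le v\ll\Lambda$.

(i) If $b^2/v\le\Lambda^4$ then $\P_X(|P|>b)\ll e^{-b^2/2v}$.

(ii) Let $I$ be an interval with endpoints $\ll\Lambda$. There is a function $\phi(x)=\int_{|\xi|\ll\Lambda}\widehat\phi(\xi)e^{i\xi x}d\xi$, with $\widehat\phi\ll\Lambda$ and $0\le\phi\le1$, such that $1-\phi$ is negligible on $I$ and $\phi$ is negligible at distance $\ge2\sqrt\Lambda$ from $I$.

(iii) There is a real polynomial $\psi$ such that $\phi-\psi$ is negligible for $|x|\ll\Lambda$, and $\phi(P)-\psi(P)$ is negligible in each fixed $L^q$ norm, for $\P_X$, for $\x$ and for $\x'$. The Dirichlet polynomial $\psi(P)$ has length and $\ell^1$ norm at most $z^{O(\Lambda^4)}$.
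\end{lemma}

\begin{proof}
In both models $\E P^{2j}\le(2j-1)!!\,v^j\ll(2jv/e)^j$. By \eqref{exact} the same holds for $\E_X$ if $j\ll\Lambda^4$. Taking $j=\lfloor b^2/2v\rfloor$ gives (i). For (ii), enlarge $I$ by $\sqrt\Lambda$ on each side, and convolve its indicator with the probability density proportional to $(\sin x/x)^{2k}$, where $k=\lceil\Lambda\rceil$. For (iii), let $\psi$ be the Taylor polynomial of $\phi$ of degree less than $j:=\lceil\Lambda^4\rceil$. Then $|\phi(x)-\psi(x)|\ll\Lambda^2(2k|x|)^j/j!$, and at $x=P$ this has $L^q$ norm $\ll\Lambda^2(C_q\Lambda^{-1/2})^j$.
\end{proof}

\section{Estimates for sums over quadratic twists}

\subsection{Poisson summation}

Let $\varpi$ be a bounded function modulo $8$. Let $F(x_1,x_2,\xi)$ be supported in $x_1,x_2\in[\frac12,2]$, smooth, and Schwartz in $\xi$, with bounded seminorms. For $N_1,N_2,X\ge1$ consider
\[
\mathcal S:=\frac1X\sum_{d\in\Z}\varpi(d)\sum_{n_1,n_2}\frac{\lambda_f(n_1)\lambda_g(n_2)\chi_d(n_1n_2\ell)}{n_1^{1/2+it}n_2^{1/2-it}}F\Big(\frac{n_1}{N_1},\frac{n_2}{N_2},\frac dX\Big).
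\]
Let $\mathcal S_0$ be obtained by replacing $\chi_d$ with $\E\,\x$, $\varpi$ with its mean, and the average over $d$ with the integral over $\xi$. Put $\mathcal S_1:=\mathcal S-\mathcal S_0$ and $K:=N_1N_2\ell/X$.

\begin{lemma}[Nonzero frequencies]\label{poisson}
Write $k=k_1k_2^2$ with $k_1$ squarefree, $u_1=\frac12+it+s_1$ and $u_2=\frac12-it+s_2$. For $0<\sigma\le1$,
\[
\mathcal S_1=\frac1{\sqrt{N_1N_2\ell}}\sum_{k\ne0}\ \iint\limits_{\Re s_j=\sigma}\widetilde F_k(s_1,s_2)N_1^{s_1}N_2^{s_2}L(u_1,f,k_1)L(u_2,g,k_1)\prod_pZ_p\ \frac{ds_1\,ds_2}{(2\pi i)^2}.
\]
Here $\widetilde F_k$ is the Mellin transform of a function $F_k$ on $[\frac12,2]^2$, independent of $f$ and $g$, whose derivatives are $\ll(1+|k|/K)^{-A}$. If the Fourier transform of $F$ in $\xi$ is supported in $[-1,1]$, then $F_k=0$ for $|k|>64K$.

Each $Z_p$ is a finite sum of terms $c\,a(f)b(g)p^{-j_1u_1-j_2u_2}$, where for fixed $k_2$ only $c$ depends on $k_1$, and it does so through $\chi_{k_1}(p)$. For $p\nmid k_2\ell$,
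\begin{equation}\label{Zp}
Z_p=1-\frac{\lambda_f(p^2)}{p^{2u_1}}-\frac{\lambda_f(p)\lambda_g(p)}{p^{u_1+u_2}}-\frac{\lambda_g(p^2)}{p^{2u_2}}+O(p^{3\theta-3/2}),
\end{equation}
and $Z_p-1$ has $O(1)$ terms, each with $c\ll1$, $a(f)\ll\nu_f(p)^2$, $b(g)\ll\nu_g(p)^2$ and $j_1+j_2\ge2$. The product over $p\mid k_2\ell$ of the sum of the suprema of the terms is $\ll k_2^{1/2}\ell$.
\end{lemma}

\begin{proof}
Apply Poisson summation modulo $8n$, with $n=n_1n_2\ell$. The zero frequency gives $\mathcal S_0$. At frequency $k'\neq0$ the complete sum is a bounded function of $n\bmod8$ times the Gauss sum $G_{k'}(n)$ of \cite[Lemma 2.3]{Sou}. Expand that function in the characters $\chi_\kappa$ with $\kappa\in\{\pm1,\pm2\}$, use $\chi_\kappa(n)G_{k'}(n)=G_{\kappa k'}(n)$, and put $k=\kappa k'$. Mellin inversion gives the formula with the Dirichlet series $\sum\lambda_f(n_1)\lambda_g(n_2)n_1^{-u_1}n_2^{-u_2}G_k(n)n^{-1/2}$, which defines $Z_p$.

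The sum $G_k$ is multiplicative. Suppose $p^\alpha\|k$. For $\beta\le\alpha$, $G_k(p^\beta)$ is $\varphi(p^\beta)$ or $0$ according as $\beta$ is even or odd. For $\beta=\alpha+1$ it is $-p^\alpha$ or $\chi_{k_1}(p)p^{\alpha+1/2}$ according as $\beta$ is even or odd. It vanishes for $\beta\ge\alpha+2$. If $p\|k$ and $p\nmid\ell$, this gives \eqref{Zp} with no error. If $p\nmid k\ell$, put $x_j=p^{-u_j}$, $a_1=\chi_k(p)\lambda_f(p)x_1$ and $a_2=\chi_k(p)\lambda_g(p)x_2$. Then
\[
Z_p=(1+a_1+a_2)(1-a_1+x_1^2)(1-a_2+x_2^2),
\]
which gives the claims. For $p\mid k_2\ell$, only $p^{i_1}\|n_1$ and $p^{i_2}\|n_2$ with $i_1+i_2\le2v_p(k_2)+2-v_p(\ell)$ occur, each contributing at most $|\lambda_f(p^{i_1})\lambda_g(p^{i_2})|p^{v_p(\ell)/2}$. The last claim follows since $4\theta<\frac12$.
\end{proof}

\begin{lemma}[Zero frequency]\label{zero}
If $\ell=1$ then $\mathcal S_0\ll\delta_{f,g}\tau^\eps+\tau^{1+\eps}(N_1N_2)^{-1/10}$.
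\end{lemma}

\begin{proof}
The series $\sum\lambda_f(n_1)\lambda_g(n_2)\E\,\x(n_1n_2)n_1^{-u_1}n_2^{-u_2}$ is
\[
L(2u_1,\sym^2f)L(u_1+u_2,f\times g)L(2u_2,\sym^2g)
\]
times an Euler product that is holomorphic and bounded for $\Re u_j\ge\frac25$, since $\frac25>\frac14+\theta$. Shift both contours to $\Re u_j=\frac25$ and use convexity. If $f=g$ there is a pole at $u_1+u_2=1$, whose residue we integrate on $\Re u_1=\frac12$.
\end{proof}

\subsection{A large sieve without logarithms}

Define
\[
S_f(d;N,t):=\sum_n\frac{\lambda_f(n)\chi_d(n)}{n^{1/2+it}}W\Big(\frac nN\Big),\qquad
\Delta(X,N,t):=\sup_{\|\alpha\|_2=1}\Big\|\sum_{f\in\F(T)}\alpha_fS_f(\cdot\,;N,t)\Big\|_X.
\]
We first treat short sums. Write $n=m\ell^2$ with $m$ squarefree.

\begin{lemma}\label{short}
Let $N\le\tau^{O(1)}$ and $|b(n)|\le1$. Then
\[
\Big\|\sum_{f\in\F(T)}\alpha_f\sum_{\substack{n=m\ell^2\le N\\ m\sim M}}\frac{b(n)\lambda_f(n)\chi_d(n)}{\sqrt n}\Big\|_X^2\ll\tau^\eps\Big(1+\frac MX\Big)\Big(1+\frac{T^2}M\Big)\|\alpha\|_2^2.
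\]
\end{lemma}

\begin{proof}
By the Hecke relations, $\lambda_f(m\ell^2)$ is $\lambda_f(m)$ times a quantity of size $\ll\ell^\eps\nu_f(\ell)^2$ that depends on $m$ only through $(m,\ell)$. Fix $\ell$ and $(m,\ell)$, and apply both inequalities in \eqref{sieves}. The sum over $\ell$ is $\ll\tau^\eps(\sum_f|\alpha_f|^2\sum_{\ell\le N}\nu_f(\ell)^4/\ell)^{1/2}$ by Cauchy--Schwarz, and \eqref{euler} applies.
\end{proof}

\begin{proposition}\label{LS}
Fix $0<\eta<1/100$, and let $1\le X\le\exp(T^5)$. Then $\Delta(X,N,t)\ll\tau^{1+\eta}$ for all $N$ and $t$. If $\tau^{20}\le N\le X\tau^{1.1}$ then $\Delta(X,N,t)\ll\tau^{0.9}$.
\end{proposition}

\begin{proof}
Let $C_T$ be the supremum of $\Delta(X,N,t)/\tau^{1+\eta}$ over $X\le\exp(T^5)$, $N$ and $t$. It is finite by Mellin inversion and convexity, so we may take $T$ large. Decompose $L(s,f,d)$ dyadically. The blocks with $N>(X\tau)^3$ contribute $O(\tau^{-A})$ by \eqref{FE}, so for $0\le\sigma\le1$,
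\begin{equation}\label{Lbound}
\Big\|\sum_f\alpha_fL(\half+\sigma+it,f,\cdot)\Big\|_X\ll(1+C_T)\tau^{1+\eta}\log(X\tau)\|\alpha\|_2.
\end{equation}

\emph{Step 1: $N\le\min\{\tau^{20},X\tau^{1.1}\}$.} Lemma~\ref{short} gives $\Delta\ll\tau^{1+\eps}$.

\emph{Step 2: $\tau^{20}\le N\le X\tau^{1.1}$.} We show that $\Delta\ll(1+C_T)\tau^{0.9}$. Let $\|\alpha\|_2=1$, $S(d):=\sum_f\alpha_fS_f(d;N,t)$, $P:=\tau^{1.7}$ and $X':=4XP^2$. For a prime $P<p\le2P$,
\[
S_f(dp^2;N,t)=S_f(d;N,t)-\frac{\lambda_f(p)\chi_d(p)}{p^{1/2+it}}S_f\Big(d;\frac Np,t\Big)+\frac{\chi_d(p)^2}{p^{1+2it}}S_f\Big(d;\frac N{p^2},t\Big).
\]
For squarefree $d$, the integers $dp^2$ are distinct. Averaging over $p$, and using $P^{2\theta-1}\tau^{2+2\eta}\le\tau$, we get
\begin{equation}\label{inflate}
\|S\|_X^2\ll P\log P\cdot\E_{X'}|S|^2+C_T^2\tau.
\end{equation}
Open the square. By Lemma~\ref{zero} the zero frequency contributes $O(\tau^\eps)$ to $\E_{X'}|S|^2$. The dual length $K=N^2/X'$ satisfies $64K\le X$ and $K/N\le\tau^{-2.3}$. We claim that
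\begin{equation}\label{claim}
\sum_{f,g}\alpha_f\overline{\alpha_g}\,\mathcal S_1\ll\frac KN(1+C_T)^2\tau^{2+2\eta+\eps}.
\end{equation}
Together with \eqref{inflate}, this completes the step.

Use Lemma~\ref{poisson} with $\sigma=1/\log N\gg\tau^{-5}$. Let $y:=\exp((\log\tau)^4)$, and call $p$ \emph{small} if $p\le y$ or $p\mid k_2$. Note that $k_2$ has $O(\tau^5)$ prime factors. By \eqref{Zp} and \eqref{PNT}, for $|s_1|+|s_2|\le\tau$ the product of $Z_p$ over the other primes is, up to $O(\tau^{-A})$,
\begin{equation}\label{dickman}
\exp\Big(-\delta_{f,g}\int_y^\infty\frac{d\xi}{\xi^{1+s_1+s_2}\log\xi}\Big)=1+\delta_{f,g}\int_1^\infty\rho'(w)y^{-w(s_1+s_2)}\,dw.
\end{equation}
Here $\rho$ is Dickman's function \cite[Chapter III.5]{Ten}, so $\int_1^\infty|\rho'|=1$. By \eqref{euler}, all the products involved are $\ll k_2^{1/2}\tau^{O(1)}$ for every $s_1,s_2$ on the contours. Hence \eqref{Lbound} and the decay of $\widetilde F_k$ allow us to replace the product by \eqref{dickman}.

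Fix $k_2$, and multiply out the product over small primes into terms $c(k_1)a(f)b(g)r_1^{-u_1}r_2^{-u_2}$. For each term, undo the Mellin transform and separate variables. The $1$ in \eqref{dickman} gives a rapidly convergent integral over $t_1,t_2$ of
\[
\frac{\sup|c|}{\sqrt{r_1r_2}}\sumflat_{|k_1|\le64K/k_2^2}\Big|\sum_f\alpha_fa(f)S_f\Big(k_1;\frac N{r_1},t+t_1\Big)\Big|\,\Big|\sum_g\overline{\alpha_g}b(g)S_g\Big(k_1;\frac N{r_2},-t+t_2\Big)\Big|.
\]
By Cauchy--Schwarz and the definition of $C_T$, this integral is
\[
\ll\frac K{k_2^2}C_T^2\tau^{2+2\eta}\cdot\frac{\sup|c|}{\sqrt{r_1r_2}}\|\alpha a\|_2\|\alpha b\|_2.
\]
The second term of \eqref{dickman} obeys the same bound. Indeed it has $f=g$ and lengths $N/(r_jy^w)$, and $\sum_f|\alpha_f|^2|a(f)b(f)|\le\|\alpha a\|_2\|\alpha b\|_2$. Now sum over the terms. At primes dividing $k_2$ use suprema. At the other small primes use $\|\alpha a\|_2\|\alpha b\|_2\le\sum_f|\alpha_f|^2(|a(f)|^2+|b(f)|^2)$. The sum of the second factors above is then
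\[
\ll k_2^{1/2}\sum_f|\alpha_f|^2\prod_{p\le y}\Big(1+\frac{B\nu_f(p)^4}p\Big)\ll k_2^{1/2}\tau^\eps.
\]
Summing over $k_2$ proves \eqref{claim}.

\emph{Step 3: $N>X\tau^{1.1}$.} Restrict to $|d|\sim X_1\le X$, and fix the sign and $2$-adic square class of $d$. By \eqref{FE}, $S_f(d;N,t)$ is the sum over dyadic $N'$ of
\[
\frac1{2\pi i}\int_{(\sigma)}\widetilde W(s)N^s|d|^{-2s-2it}\gamma_f(s+it)\sum_n\frac{\lambda_f(n)\chi_d(n)}{n^{1/2-it-s}}W\Big(\frac n{N'}\Big)ds,
\]
where we may choose $\sigma\le\frac14$ separately for each $N'$. We absorb $\gamma_f$ into $\alpha_f$ and separate variables. Put $Y:=NN'/X_1^2$. If $Y>\tau^{2.1}$ take $\sigma=-A$; these terms contribute $O(C_T)$. Otherwise $N'\le X_1\tau$. Take $\sigma=\frac14$ if $Y\le1$, gaining $Y^{1/4}$, and $\sigma=0$ for the remaining $O(\log\tau)$ values of $N'$. Steps 1 and 2 apply as long as $t$ is shifted by at most $\tau/2$, and larger shifts contribute $O(C_T)$.

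Thus $\Delta\ll(\tau^{1+\eps}+C_T\tau^{0.9})\log\tau$ in all cases. So $C_T\ll1+C_TT^{-1/20}$, which gives $C_T\ll1$.
\end{proof}

\begin{corollary}\label{LScor}
If $X\le\exp(T^5)$ and $0\le\sigma\le1$, the left side of \eqref{Lbound} is $\ll\tau^{1+\eps}\log(2X)\|\alpha\|_2$. In Lemma~\ref{poisson} with $t=0$, for any $X$,
\begin{equation}\label{crude}
\mathcal S_1\ll\big(T\log(2N_1N_2\ell)\big)^{O(1)}\frac{\ell^{3/2}\sqrt{N_1N_2}}X.
\end{equation}
\end{corollary}

\begin{proof}
The first claim is \eqref{Lbound}. Enlarging $T$, it bounds the $\|\cdot\|_Y$ norm of a single $L$-function by $(\tau\log2Y)^{O(1)}$, for every $Y\ge1$. Insert this and \eqref{euler} into Lemma~\ref{poisson}, with $\sigma=1/\log(3N_1N_2)$.
\end{proof}

\section{The cuspidal contribution}

\subsection{Heuristics}\label{heur}

One expects the numbers $\log L(\frac12,f\otimes\chi_D)$ to behave like independent Gaussians with mean $-v/2$ and variance $v=\log\log|D|$. This is Derrida's random energy model \cite{Der}. The mean of such an $L$-value comes from values near $e^{v/2}$, which have probability about $e^{-v/2}$. So an average over $T^2$ forms should be close to its mean when $T^2>e^{v/2}$, that is, when $\log|D|<T^4$. For smaller $T$ the sum should be dominated by its largest term, of size about $\exp(2\sqrt{v\log T}-v/2)$. The next theorem and Proposition~\ref{upper} are the rigorous counterparts of these two statements.

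\begin{theorem}\label{prop_thm}
Let $0<\delta<1$ and $c:=\delta^2/2000$. Let $T$ be large, let $(w_f)_{f\in\F(T)}$ satisfy $\|w\|_2\le T^{-1+c}$, and put
\[
E(D):=\sum_{f\in\F(T)}w_fL(\half,f\otimes\chi_D)-L(1,\chi_D).
\]
If $T^{3/2}\le X\le\exp(T^{4-\delta})$ and $\lambda\ge T^{-c}$, then the proportion of $D\in\D(X)$ with $|E(D)|>\lambda$ is
\[
\ll T^{-c}+\lambda^{-2}\|E\|^2_{\D(T^{3/2})}.
\]
\end{theorem}

Note that $\|w\|_1\ll T^c$. For the proof we insert \eqref{AFE} and split the sum over $n$. Let $N_0\asymp T^{21}$ be a power of $2$, and let $U(n):=\sum_{2^j\le N_0}W(n/2^j)$. If $\LL\le T^{1/20}$, put $U_1:=U$. Otherwise let $H_0\asymp T^{1/30}$ be a power of $2$, and put
\[
U_1(n):=\sum_{H=2^j\ge H_0}W_H(n),\qquad W_H(n):=W\Big(\frac{\log(X/n)}H\Big).
\]
In this case $U_1(n)$ is $1$ for $n\le Xe^{-H_0}$ and $0$ for $n\ge Xe^{-H_0/2}$. The \emph{short}, \emph{middle} and \emph{long} ranges carry the weights $U$, $U_1-U$ and $1-U_1$.

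\subsection{The short and long ranges}

\begin{lemma}\label{ends}
There is a function $\mathfrak Q(D)$, independent of $X$, such that the short and long ranges together equal $L(1,\chi_D)+\mathfrak Q(D)$, up to an error of $\|\cdot\|_{\D(X)}$ norm $O(T^{-1/300})$. Moreover
\[
\|\mathfrak Q\|_{\D(X)}^2=\|\mathfrak Q\|_{\D(T^{3/2})}^2+O(T^{-1/2}).
\]
\end{lemma}

\begin{proof}
In the long range, decompose dyadically and use the integral for $V_f$. For blocks $N>XT^{1.01}$ take $\Re s=A$; their contribution is negligible by Proposition~\ref{LS}. For the remaining $O(T^{1/20})$ blocks take $\Re s=1/\LL$, which costs a factor $\log\LL\ll\log T$. The second part of Proposition~\ref{LS} bounds the norm of their sum by $T^{1/20+0.9+\eps}\|w\|_2\ll T^{-1/30}$.

In the short range write $n=m\ell^2$, and let $M:=T^{1/100}$. The terms with $n>XT^{1.01}$, if there are any, are trivially negligible. Taking $\Re s=1/\LL$ again, Lemma~\ref{short} shows that the other terms with $m>M$ have norm $\ll T^{c+\eps}M^{-1/2}$.

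For $m\le M$ write $\chi_D(\ell^2)=\sum_{e\mid(\ell,D)}\mu(e)$. The indicator of $e\mid D$ has norm $\ll e^{-1/2}$. So by \eqref{euler}, the terms with $e>M^4$ have norm
\[
\ll T^{c+\eps}M^{1/2+\theta}\sum_{e>M^4}e^{2\theta-3/2}\ll T^{c+\eps}M^{-1/2}.
\]
For $e\le M^4$ consider $\mathcal Z_f(s):=\sum_{e\mid\ell}\lambda_f(m\ell^2)(m\ell^2)^{-1/2-s}$. It equals $L(1+2s,\sym^2f)/\zeta(2+4s)$ up to Euler factors at primes dividing $2me$. Hence it is holomorphic for $\Re s\ge-\frac18$, is $\ll T^\eps$ at $s=0$, and is $\ll T^\eps T_f^{1/4}|s|^{O(1)}$ on $\Re s=-\frac18$. Put $Y:=\min\{XT_f,N_0\}$, so that $Y\gg T^{1/2}T_f^2$. The Mellin transform of $V_f(x/|D|)U(x)$ has residue $v_f$ at $0$, and is $\ll Y^{-1/8}|s|^{-A}$ on $\Re s=-\frac18$. So the sum over $\ell$ is $v_f\mathcal Z_f(0)+O(T^{-1/16+\eps})$, and these errors total $O(M^5T^{c-1/16+\eps})$.

The short range is therefore
\[
\mathfrak P(D):=\sum_{m\le M}\sum_{e\le M^4}b_{m,e}\chi_D(m)\mathbf 1_{e\mid D}
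\]
up to an error of norm $O(T^{-1/300})$, where $b_{m,e}\ll T^{c+\eps}$ does not depend on $X$. Let $\mathfrak Q(D):=\mathfrak P(D)-\sum_{k\le M}\chi_D(k)/k$, with $k$ running over all positive integers. The terms of $L(1,\chi_D)$ with $k>M$ have norm $\ll M^{-1/2+\eps}$, by \eqref{sieves} for $k\le X$ and P\'olya--Vinogradov for $k>X$. This proves the first claim.

Finally, $|\mathfrak Q|^2$ is a sum of $O(M^{10})$ periodic functions of period $O(M^{10})$ and size $O(T^{2c+\eps})$. The number of $D\in\D(X)$ in a residue class is a constant times $X$, plus $O(\sqrt X)$. So $\|\mathfrak Q\|^2_{\D(X)}$ is a constant plus $O(M^{20}T^{2c+\eps}X^{-1/2})$, which proves the second claim.
\end{proof}

\subsection{Random Euler products}\label{euler_sec}

Let $\Lambda:=\log T$, $y:=\exp(\Lambda^4)$, and $y<z\le X\le\exp(T^5)$. Let $\EE_f(t)$ be the Euler product of $\sum\lambda_f(n)\x(n)n^{-1/2-it}$ over $p\le X$. Factor it as $\EE^0_f\EE^1_f\EE^2_f$ according to $p\le y$, $y<p\le z$ and $p>z$. By \eqref{euler}, for fixed $q$ we have $\E|\EE_f^0|^q\ll T^\eps$, and $\E|\EE_f^j|^q\ll T^{O(1)}$ for $j=1,2$. Put
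\[
P_f:=\sum_{y<p\le z}\frac{\lambda_f(p)\x(p)}{\sqrt p},\qquad v:=\log\frac{\log z}{\log y}.
\]
By \eqref{PNT}, $\sum_{y<p\le z}\lambda_f(p)^2/p-v$ is negligible.

\begin{lemma}\label{EP}
The following hold for $|t|,|t'|\le T$, for both $\x$ and $\x'$.

(i) $\E\,\EE_f^j(t)-1$ is negligible for $j=1,2$.

(ii) If $f\ne g$ and $\xi,\xi'\ll\Lambda$ are real, the covariance of $\EE^1_f(t)\EE_f^2(t)e^{i\xi P_f}$ and $\EE^1_g(t')\EE_g^2(t')e^{i\xi'P_g}$ is negligible.

(iii) $\E\,\EE_f^2(t)\overline{\EE_f^2(t')}\ll1+\min\{\LL,(|t-t'|\log z)^{-1}\}$.

(iv) If $|t|\le1/\log z$, $j\in\{1,2\}$ and $\beta\ll1$ is real, then $\E|\EE_f^1(t)|^je^{\beta P_f}\ll\exp(\frac v2((j+\beta)^2-j))$.
\end{lemma}

\begin{proof}
For $p>y$, $\xi_p\ll\Lambda^2p^{\theta-1/2}$ and $\zeta_p\ll p^{2\theta-1}$, Taylor expansion gives
\begin{equation}\label{gauss}
\E\exp\big(\xi_p\x(p)+\zeta_p\x(p)^2+O(p^{-9/8})\big)=\exp\big(\half\xi_p^2+\zeta_p+O(p^{-9/8})\big).
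\end{equation}
The errors have a negligible sum over $p>y$. The Euler factor at $p$ has the form on the left, with $\xi_p=\lambda_f(p)p^{-1/2-it}$ and $\zeta_p=\frac12(\lambda_f(p)^2-2)p^{-1-2it}$. For these values $\frac12\xi_p^2+\zeta_p=\lambda_f(p^2)p^{-1-2it}$, so \eqref{PNT} gives (i).

In (ii), the expectation of the product differs from the product of the expectations by the exponential of the cross terms. These are a combination, with coefficients $\ll\Lambda^2$, of sums \eqref{PNT} with $f\ne g$. In (iii) the cross term is $\int_z^X\xi^{-1-i(t-t')}d\xi/\log\xi$ up to a negligible error, and its real part is at most $\log(1+\min\{\LL,(|t-t'|\log z)^{-1}\})+O(1)$. In (iv) we have $\xi_p=\lambda_f(p)p^{-1/2}(j\cos(t\log p)+\beta)$ and $\zeta_p=\frac j2(\lambda_f(p)^2-2)p^{-1}\cos(2t\log p)$. By \eqref{PNT}, replacing the cosines by $1$ changes the exponent by $O(1)$.
\end{proof}

\subsection{The middle range}

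This range is present only if $\LL>T^{1/20}$. In it we may replace $V_f$ by $v_f$ with an error of negligible norm, by moving to $\Re s=-\frac14$ and applying Proposition~\ref{LS}. What remains is the sum over $O(\log T)$ dyadic values $H_0\le H\le2\LL$ of
\[
\Sigma_H:=\sum_fw_f'A_f-B,\qquad A_f:=\sum_n\frac{\lambda_f(n)\chi_d(n)}{\sqrt n}W_H(n),
\]
where $w_f':=w_fv_f$, and $B$ is $\sum_fw_f'A_f$ with the extra weight $U(n)$.

\begin{lemma}\label{middle}
The proportion of $D\in\D(X)$ with $|\Sigma_H|>T^{-2c}$ is $\ll T^{-2c}$.
\end{lemma}

\begin{proof}
Let $\kappa:=20c=\delta^2/100$. Use Section~\ref{euler_sec} with $\log z:=HT^{-\kappa/10}$, so that $\Lambda\ll v\le(4-\delta)\Lambda$. We write $P_f$ also for the same sum with $\chi_d$ in place of $\x$. Put $b:=v/2+(2-\kappa)\Lambda$. Then $b-v\ge0.49\,\delta\Lambda$, and so
\begin{equation}\label{barrier}
e^{b-v/2}=T^{2-\kappa},\qquad e^{-(b-v)^2/2v}\le T^{-3\kappa},\qquad e^{-b^2/2v}\le T^{-2-2\kappa}.
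\end{equation}
Take $\phi$ and $\psi$ from Lemma~\ref{cutoff} with $I=[-b,b]$. Outside a proportion $O(T^{-2\kappa})$ of $D$, we have $|P_f|\le b$ for all $f\in\F(T)$. Also $\|A_f\|_X\ll T^{O(1)}$ by Proposition~\ref{LS}. So we may replace $\Sigma_H$ by
\[
\Sigma^*:=\sum_fw_f'A_f\psi(P_f)-B,
\]
and it suffices to prove that $\E_X|\Sigma^*|^2\ll T^{-6c}$.

Open the square and decompose dyadically. Every $n$ is at most $Xe^{-H/2}$. By \eqref{crude}, the nonzero frequencies contribute $T^{O(1)}z^{O(\Lambda^4)}e^{-H/2}$, which is negligible. We may therefore replace $\chi_d$ by $\x$.

Write $W_H(n)=\int\mathfrak g(t)n^{-it}dt$, with $\mathfrak g(t)\ll H(1+H|t|)^{-A}$. Then $A_f=\int\mathfrak g\,\EE_f\,dt$. Since $\EE_f$ has moments $\ll T^{O(1)}$, we may replace $\psi$ by $\phi$, and discard $|t|>1/\log z$ whenever convenient. Put $Y_f(t):=\EE_f^1(t)\EE_f^2(t)\phi(P_f)$ and $\mu_f(t):=\E Y_f(t)$. We must bound the mean squares of
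\[
\Sigma_1:=\sum_fw_f'\int\mathfrak g\,\EE_f^0(Y_f-\mu_f),\qquad
\Sigma_2:=\sum_fw_f'\int\mathfrak g\,\EE_f^0(\mu_f-1),\qquad
\Sigma_3:=\sum_fw_f'\int\mathfrak g\,\EE_f^0-B.
\]

In $\E|\Sigma_1|^2$, the $\EE^0_f$ are independent of the $Y_g$. The terms $f\ne g$ are negligible, by Fourier expansion of $\phi$ and Lemma~\ref{EP}(ii). Up to a negligible error $\phi(x)^2\le e^{b+2\sqrt\Lambda-x}$. So Lemma~\ref{EP}(iv) gives
\[
\E|\EE_f^1(t)|^2\phi(P_f)^2\ll T^\eps e^{b-v/2}=T^{2-\kappa+\eps}.
\]
The bound of Lemma~\ref{EP}(iii), integrated against $|\mathfrak g(t)\mathfrak g(t')|$, is $\ll\Lambda H/\log z$. Hence
\[
\E|\Sigma_1|^2\ll\|w\|_2^2\,T^{2-\kappa+\kappa/10+\eps}\ll T^{-14c}.
\]

For $\Sigma_2$, use $\mathbf 1_{|x|>b}\le e^{-\beta b}(e^{\beta x}+e^{-\beta x})$ with $\beta=(b-v)/v$. Lemma~\ref{EP}(i) and (iv) give $\mu_f(t)-1\ll e^{-(b-v)^2/2v}+T^{-A}\ll T^{-3\kappa}$. So $\E|\Sigma_2|^2\ll T^{2c-6\kappa+\eps}$.

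Finally, $\Sigma_3=\sum_fw_f'C_f$, where $C_f$ is the sum of $\lambda_f(n)\x(n)n^{-1/2}W_H(n)(1-U(n))$ over $y$-smooth $n$. (We used $y>2N_0$.) The weight equals $\int\mathfrak g_1(t)n^{-it}dt$, where $\|\mathfrak g_1\|_1\ll\Lambda$ and the part $|t|>T$ is negligible. So $\E C_f^2\ll T^\eps$. For $f\ne g$, Lemma~\ref{EP}(i) and (ii) show that removing the smoothness condition changes $\E C_fC_g$ negligibly. Then Lemma~\ref{zero} applies to each pair of dyadic blocks, and gives $\E C_fC_g\ll T^{1+\eps}N_0^{-1/5}\ll T^{-3}$. Thus $\E|\Sigma_3|^2\ll T^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prop_thm}]
We have shown that $E=\mathfrak Q+\sum_H\Sigma_H$, up to an error of norm $O(T^{-1/300})$. At $X=T^{3/2}$ there is no middle range. So Lemma~\ref{ends} gives
\[
\|\mathfrak Q\|_{\D(X)}\ll\|E\|_{\D(T^{3/2})}+T^{-1/300}
\]
for every $X$ in the stated range. Now apply Chebyshev's inequality and Lemma~\ref{middle}.
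\end{proof}

\subsection{Upper bounds for all families}\label{upper_sec}

Fix a smooth $\Psi\ge0$, supported on the numbers $\frac14\le|\xi|\le2$ having the sign of $\D$, and positive on those with $\frac12\le|\xi|\le1$.

\begin{lemma}[Twisted first moment]\label{first}
Let $f\in\F(T)$, and let $Z_\ell(s):=\sum_n\lambda_f(n)\E\,\x'(n\ell)n^{-1/2-s}$. Then
\[
\frac1X\sum_{D\in\D}\Psi\Big(\frac DX\Big)L(\half,f\otimes\chi_D)\chi_D(\ell)=C_\Psi v_fZ_\ell(0)+O\big((T\ell)^{O(1)}X^{-1/11}\big),
\]
and $Z_1(0)\ll T^\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal A(d)$ be the sum in \eqref{AFE}, for any integer $d$ with the sign and residue of $\D$. Insert $\mu^2(d)=\sum_{a^2\mid d}\mu(a)$, and let $Y:=X^{1/10}$. If $d_1$ is the squarefree part of $d$, then
\[
\mathcal A(d)\ll(TX)^\eps\int|L(\half+\eps+it,f,d_1)|e^{-|t|}\,dt.
\]
So by Corollary~\ref{LScor} the terms $a>Y$ contribute $T^{O(1)}X^\eps/Y$.

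For $a\le Y$ coprime to $\ell$, write $d=a^2d'$. This restricts $n$ to $(n,a)=1$. Remove the restriction by multiplying by the inverse Euler factors at $p\mid a$. That replaces $\ell$ by $\ell j$ with $j\mid a^2$, at a cost $a^\eps$. Truncate at $n\le TX^{1+\eps}$ and apply Poisson summation in $d'$, with $N_2=1$. By \eqref{crude} the nonzero frequencies contribute $(T\ell)^{O(1)}Y^4X^{-1/2+\eps}$.

The zero frequency is
\[
\frac18\int\Psi(\xi)\sum_n\frac{\lambda_f(n)\E\,\x(n\ell)}{\sqrt n}V_f\Big(\frac n{X|\xi|}\Big)\sum_{\substack{a\le Y\\(a,2n\ell)=1}}\frac{\mu(a)}{a^2}\,d\xi.
\]
Only $n\ell=\square$ contributes, so completing the sum over $a$ costs $(T\ell)^{O(1)}X^\eps/Y$. The completed sum turns $\E\,\x(n\ell)$ into $\frac8{\pi^2}\E\,\x'(n\ell)$. Now $Z_\ell(s)$ is $L(1+2s,\sym^2f)$ times an Euler product that is holomorphic and $\ll\ell^{O(1)}$ for $\Re s\ge-\frac18$. Shift the contour to that line.
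\end{proof}

Put $\MM_D(Y):=\sum_{f\in\F(Y)}c_fL(\frac12,f\otimes\chi_D)$.

\begin{proposition}\label{upper}
Fix $\eps>0$.

(a) If $Y\ge X^\eps$ then $\|\MM_D(Y)\|_{\D(X)}\ll Y^{2+\eps}$.

(b) For most $D$, we have $\MM_D(Y)\le\LL^\eps Y^{2+\eps}$ for all $Y\ge1$.

(c) For most $D$, we have $\MM_D(\LL^\beta)\le\LL^{2\sqrt\beta-1/2+\eps}$ for all $0\le\beta\le\frac14$.
\end{proposition}

\begin{proof}
Corollary~\ref{LScor} with $X=1$ gives $\sum_{\F(Y)}c_f^2\ll Y^{2+\eps}$ by duality. A second application gives (a). By (a) and Lemma~\ref{first}, the mean of $\MM_D(Y)$ is $\ll Y^{2+\eps}$ for all $Y$. Markov's inequality, summed over dyadic $Y$, gives (b).

For (c), it suffices to treat the $O(\log\LL)$ dyadic values $Y=\LL^\beta$, and to prove the bound with $O(\eps)$ in place of $\eps$. Let $\gamma:=2\sqrt\beta+\eps$. If $\gamma\ge1$ use (b). Otherwise use Section~\ref{euler_sec} with $T=\LL$ and $z=X^{1/\Lambda^5}$, so that $v\sim\log\LL$. Take $\phi$ and $\psi$ for $I=[-\gamma v,\gamma v]$. By Lemma~\ref{cutoff}(i), outside a proportion $O(\LL^{-\eps^2/3})$ of $D$ we have $P_f\in I$ for all $f\in\F(Y)$.

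By \eqref{PNT}, $Z_\ell(0)$ is the limit of its partial Euler products. So Lemma~\ref{first} bounds the mean of $L(\frac12,f\otimes\chi_D)\psi(P_f)^2$ by
\[
\LL^\eps\,\E\,\EE^1_f(0)\psi(P_f)^2+O(\LL^{-A})\ll\LL^{2\eps}e^{(1-\gamma)\gamma v}\,\E\,\EE_f^1(0)e^{-(1-\gamma)P_f}+O(\LL^{-A})\ll\LL^{2\eps}e^{-(1-\gamma)^2v/2}.
\]
Here the expectations are for $\x'$, and we used Lemma~\ref{EP}(iv). Multiply by $c_f$, sum over $f$, and apply Markov's inequality. The claim follows because $2\beta-\frac12(1-2\sqrt\beta)^2=2\sqrt\beta-\frac12$.
\end{proof}

\section{The continuous spectrum}\label{cont_sec}

In this section $D>0$.

\begin{proposition}\label{cont}
Fix $\eps>0$. For most $D$ and all $0<R\le1$,
\[
R\LL^{1-\eps}\ll V_1(D,R)\ll\LL^\eps R^{1-\eps}(\LL+R^{-1/2}).
\]
\end{proposition}

\subsection{The upper bound}

We first note that, for any coefficients,
\begin{equation}\label{smallLS}
\Big\|\sumflat_{m\le M}a_m\chi_d(m)\Big\|_X^2\ll\Big(1+\frac M{\sqrt X}\Big)^{1+\eps}\|a\|_2^2.
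\end{equation}
For $M\le\sqrt X$ this follows from \eqref{exact}. Otherwise let $P:=2M/\sqrt X$ and $P<p\le2P$. The terms with $p\mid m$ are covered by the first case. The others form the same sum at $dp^2$. Averaging over $p$ as in \eqref{inflate}, and using \eqref{exact} at $4XP^2\ge M^2$, bounds them by $P\log P\cdot\|a\|_2^2$.

Let $Y:=1+|t|$. By \cite[Theorem 5.3 and Proposition 5.4]{IK},
\[
|L(\half+it,\chi_D)|\le2\Big|\sum_{k\ge1}\frac{\chi_D(k)}{k^{1/2+it}}V_t\Big(\frac k{\sqrt D}\Big)\Big|,
\]
where $V_t(x)$ and $xV_t'(x)$ have total variation $\ll(1+x_0/\sqrt Y)^{-A}$ on $[x_0,\infty)$. By the Sobolev inequality in the variable $\sqrt D$, we may replace $\sqrt D$ in the weight by a fixed number $\asymp\sqrt X$, provided we also allow $xV_t'(x)$ as a weight. Write $k=m\ell^2$ with $m$ squarefree; in this paragraph $m$ and $\ell$ may be even, which is harmless since $\chi_D(2)$ is constant. Using $\chi_D(\ell^2)=\sum_{e\mid(\ell,D)}\mu(e)$, the sum becomes
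\[
\sum_{e\mid D}\frac{\mu(e)}{e^{1+2it}}\sumflat_m\frac{\chi_D(m)c_e(m)}{m^{1/2+it}},\qquad c_e(m)\ll B(t)\Big(1+\frac m{\sqrt{XY}}\Big)^{-A}.
\]
Here $B(t):=\min\{|t|^{-1},\LL\}+\log2Y$, and the bound comes from partial summation against $\ell^{-1-2it}$.

Let $\varsigma(D):=\sum_{e\mid D}e^{-1/2}$, which has bounded mean. Apply Cauchy--Schwarz in $e$. Then apply \eqref{smallLS} to the range $m\le\sqrt X$, and to each dyadic block beyond it. This gives
\begin{equation}\label{second}
\big\|\varsigma(D)^{-1/2}L(\half+it,\chi_D)\big\|_{\D(X)}^2\ll B(t)^2(\LL+Y^{1/2+\eps}).
\end{equation}
The pole of $\zeta(1+2it)$ cancels the singularity of $B$, so that $B(t)/|\zeta(1+2it)|\ll\log^22Y$. By the second moment of $\zeta$ and Markov's inequality, for most $D$ and all $Y\ge1$,
\[
\int_{|t|\le Y}\Big|\frac{\zeta(\half+it)L(\half+it,\chi_D)}{\zeta(1+2it)}\Big|^2dt\ll\LL^\eps Y^{1+\eps}(\LL+Y^{1/2}).
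\]
With \eqref{geo_wt}, this proves the upper bound in Proposition~\ref{cont}.

\subsection{The lower bound}

By \eqref{geo_wt}, it suffices to show that for small $\eps$ and most $D$,
\begin{equation}\label{lowergoal}
\int_{1/4}^1|L(\half+it,\chi_D)|^2dt\gg\LL^{1-10\eps}.
\end{equation}
Fix an integer $K\ge20\eps^{-2}$. Put $T:=\LL$, $\Lambda:=\log\LL$, $v:=\Lambda/K$ and $z_j:=\exp(e^{jv})$. Let $z:=z_{K-1}$ and $\sigma:=e^{-(K-2)v}$, so that $z^{-\sigma}$ is negligible. For $t\in J:=[\frac12,\frac34]$ and $3\le j\le K-3$, define
\[
P_j(t):=\sum_{z_{j-1}<p\le z_j}\frac{\chi_d(p)\cos(t\log p)}{p^{1/2+\sigma}},\qquad Z:=\int_J\prod_j\phi(P_j(t))\,dt,
\]
where $\phi$ belongs to the interval $[(1-2\eps)v,(1-\eps)v]$.

\emph{Step 1: many $t$ have all $P_j(t)$ large.} We compute $\E_XZ$ and $\E_XZ^2$. By Lemma~\ref{cutoff}(iii), H\"older's inequality and \eqref{exact}, we may replace $\chi_d$ by $\x$. By Fourier expansion of $\phi$ and \eqref{gauss}, we may then replace the $P_j(t)$ by jointly Gaussian variables, independent for distinct $j$. All errors are negligible. By the prime number theorem, $P_j(t)$ has variance $v/2+O(e^{-v})$, and its covariance with $P_j(t')$ is $\ll e^{-(j-1)v}/|t-t'|$.

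Let $\pi_0\gg e^{-(1-\eps)v}$ be the mean of $\phi$ under the centered Gaussian of variance $v/2$. Changing variances and covariances by $O(e^{-v})$ changes the density by a factor $1+o(1)$ in the region $|x|\ll\Lambda$, and $\phi$ is negligible elsewhere. Hence $\E_XZ\sim|J|\pi_0^{K-5}\gg\LL^{-1}$.

Suppose $e^{-(i+1)v}\le|t-t'|<e^{-iv}$. Each block $j\ge i+3$ contributes $(1+o(1))\pi_0^2$. There are at most $i$ other blocks, and each contributes $O(\pi_0)$. So $i=0$ gives $(1+o(1))(\E_XZ)^2$, and each $i\ge1$ gives $O(e^{-\eps iv}(\E_XZ)^2)$. By Chebyshev's inequality, $Z\gg\LL^{-1}$ for most $D$. For such $D$, the set of $t\in J$ with $P_j(t)\ge(1-3\eps)v$ for all $j$ has measure $\gg\LL^{-1}$.

\emph{Step 2: a large value of a short sum.} Put
\[
\mathcal P(t):=\sum_{p^k\le z}\frac{\chi_d(p^k)}{kp^{k(1/2+\sigma+it)}},\qquad
\mathcal A(t):=\sum_{n\le z}\frac{\chi_d(n)}{n^{1/2+it}}(n^{-\sigma}-z^{-\sigma}).
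\]
For $D\in\D(X)$ and $t\in J$, the terms of $\mathcal P$ with $k\ge2$ contribute $O(1+\sum_{p\mid D}1/p)=O(\log\Lambda)$. The primes outside our blocks contribute to $\Re\mathcal P$ a linear form of variance at most $5v$. By Lemma~\ref{cutoff}(i), this form exceeds $\eps\Lambda$ in absolute value with probability $\ll\LL^{-\eps^2K/10}\le\LL^{-2}$.

Likewise $|\mathcal P(t)|\le\Lambda^2$ outside a set of negligible probability. There $e^{\mathcal P}$ differs negligibly from its Taylor polynomial of degree less than $k_0:=\lceil\Lambda^3\rceil$. That polynomial is $\sum b(n)\chi_d(n)n^{-1/2-\sigma-it}$, summed over $z$-smooth $n\le z^{k_0}$. Here $0\le b(n)\le1$, and $b(n)=1$ if $n\le z$ has fewer than $k_0$ prime factors. So its difference from $\mathcal A(t)$ has coefficients at most $n^{-1/2}(z^{-\sigma}+1.1^{k(n)-k_0})$, where $k(n)$ counts prime factors with multiplicity. By \eqref{exact}, the difference has mean square $\ll\LL^{O(1)}(z^{-\sigma}+1.1^{-k_0})^2$, which is negligible.

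By Markov's inequality, for most $D$ these exceptions cover a set of $t\in J$ of measure at most $\LL^{-3/2}$. By Step 1, there is then $t_0\in J$ with $\Re\mathcal P(t_0)\ge(1-5\eps)\Lambda$ and $|\mathcal A(t_0)|\gg\LL^{1-5\eps}$.

\emph{Step 3: back to the critical line.} Let $\mathcal K$ be the function with $\int\mathcal K(t)e^{-iut}dt=\max\{e^{-\sigma|u|}-z^{-\sigma},0\}$. Then $\mathcal K(t)\ll\min\{\sigma^{-1},\sigma t^{-2}\}$. Moreover $\mathcal A(t_0)$ is the integral of $\mathcal K(t-t_0)$ against $\sum_n\chi_D(n)n^{-1/2-it}$. Termwise integration is allowed, as the partial sums are $O_D((1+|t|)^{1/2})$. Therefore
\[
|\mathcal A(t_0)|\ll\sigma^{-1/2}\Big(\int_{1/4}^1|L(\half+it,\chi_D)|^2dt\Big)^{1/2}+\sigma\int_\R\frac{|L(\half+it,\chi_D)|}{1+t^2}\,dt.
\]
By \eqref{second}, the last term is at most $1$ for most $D$. Since $\sigma\ge\LL^{-1}$, we obtain \eqref{lowergoal}. This completes the proof of Proposition~\ref{cont}.

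\section{Putting it all together: the proofs of Theorems \ref{geo_thm} and \ref{sph_thm}}

\begin{proposition}\label{cusp}
Fix $0<\delta<1$. There is $c'>0$ such that, in both problems, for most $D$ and all $X^{-3/5}\le R\le\LL^{-1/4-\delta}$,
\[
V_0(D,R)=L(1,\chi_D)+O(R^{c'}).
\]
\end{proposition}

\begin{proof}
First fix $R$. Let $c$ be as in Theorem~\ref{prop_thm}, and put $\eta:=c/2$, $T:=R^{-1-\eta}$, and $w_f:=c_f\Omega_R(f)$ for $f\in\F(T)$. Then $T^{3/2}\le X\le\exp(T^{4-\delta})$. By \eqref{wt} and $\sum_{\F(Y)}c_f^2\ll Y^{2+\eps}$, we have $\|w\|_2\ll R^{1-\eps}$, so $\|w\|_2\le T^{-1+c}$. Again by \eqref{wt}, the forms outside $\F(T)$ contribute to $V_0$ at most
\begin{equation}\label{tail}
O\Big(\sum_{Y=2^j\ge T}\frac{\MM_D(Y)}{RY^3}\Big).
\end{equation}

Consider $X_0:=T^{3/2}$, for which $R\le X_0^{-3/5}$. By Proposition~\ref{upper}(a), \eqref{tail} has $\|\cdot\|_{\D(X_0)}$ norm $\ll R^{\eta-\eps}$. The fourth moment bound
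\[
\sum_{D\in\D(X_0)}|L(\half+it,\chi_D)|^4\ll(X_0(1+|t|))^{1+\eps}
\]
of \cite[Theorem 2]{HB}, together with \eqref{geo_wt}, shows that $V_1$ has norm $\ll R^{1/2-\eps}$. So \eqref{seed} gives $\|E\|_{\D(X_0)}\ll R^{2c_1}$, for some fixed $0<c_1<\eta/2$.

By Theorem~\ref{prop_thm}, $|E(D)|\le R^{c_1}$ outside a proportion $O(R^{c_1})$ of $\D(X)$. For $D$ as in Proposition~\ref{upper}(b), the tail \eqref{tail} is $\ll\LL^\eps R^{\eta-\eps}\ll R^{c_1}$, since $\LL\le R^{-4}$.

Apply this along the sequence $R_0=\LL^{-1/4-\delta}$, $R_{j+1}=R_j(1-R_j^{c_1/2})$. The exceptional proportions have sum $O(\LL^{-c_1/8})$. For $R_{j+1}\le R\le R_j$, interpolating between the two bounds in \eqref{wt} gives
\[
\Omega_R(f)-\Omega_{R_j}(f)\ll R^{c_1/12}\frac R{T_f}(1+RT_f)^{-3/2}.
\]
By Proposition~\ref{upper}(b), $V_0(D,R)-V_0(D,R_j)\ll R^{c_1/12-\eps}$.
\end{proof}

It suffices to prove the theorems for most $D\in\D(X)$, with $\LL$ in place of $\log|D|$ and with $\delta$ small. Recall that $L(1,\chi_D)$ lies between $1/\log\LL$ and $\log\LL$ for most $D$.

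\begin{proof}[Proof of Theorem~\ref{geo_thm}]
For $R\le X^{-3/5}$, part (a) follows from \eqref{seed}. For $X^{-3/5}\le R\le\LL^{-1-\delta}$ it follows from Propositions~\ref{cont} and \ref{cusp}, since $R\LL\le R^{\delta/(1+\delta)}$.

Part (b) follows from (a) if $R\le\LL^{-2}$. For larger $R$, Proposition~\ref{cont} gives $V_1=R\LL^{1+O(\eps)}$. By \eqref{wt} and Proposition~\ref{upper}(b), $0\le V_0\le\LL^{O(\eps)}$. By Proposition~\ref{cusp}, $V_0\ge\LL^{-\eps}$ when $R\le\LL^{-1/2}$. Hence $V=(1+R\LL)\LL^{O(\eps)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sph_thm}]
Part (a) follows from \eqref{seed} and Proposition~\ref{cusp}. For (b), let $R=\LL^{-\beta}$. By \eqref{sph_wt},
\[
V(D,R)\ll\sum_{Y=2^j}R^2(1+RY)^{-3}\MM_D(Y).
\]
Write $Y=\LL^{s^2}$, and apply Proposition~\ref{upper}(c) for $s\le\frac12$. Up to a factor $\LL^{O(\eps)}$, the summand is at most $\LL^{-2\beta+2s-1/2}$ for $s\le\sqrt\beta$, and at most $\LL^{\beta-3s^2+2s-1/2}$ for $\sqrt\beta\le s\le\frac12$. By Proposition~\ref{upper}(b), the terms with $s>\frac12$ total $\LL^{\beta-1/4+O(\eps)}$, which is the value of the last bound at $s=\frac12$. The largest exponent occurs at $s=\max\{\sqrt\beta,\frac13\}$, and it equals $-e(\beta)$.
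\end{proof}

\section{Limitations}

Our results concern almost all discriminants, and do not settle \eqref{dFconj} or \eqref{BRSconj} for every discriminant. In their full ranges, those conjectures imply cases of the Lindel\"of hypothesis. Humphries and Radziwi{\l}{\l} \cite{HR} expect the threshold for all $n$ to be at area $\exp(-(\log n)^{1/2+o(1)})$, so some exceptional set should be necessary in Theorem~\ref{sph_thm}(a).

The heuristics of Section~\ref{heur} suggest that the exponent $e(\beta)$ is exact, but we prove only the upper bound. A lower bound would require showing that the few forms with exceptionally large Euler products have no zero very close to $\frac12$.

Finally, we keep the ratio $r/R$ fixed. Thin annuli would need an analogue of \eqref{seed} and a treatment of the oscillation of $h_{r,R}$, which we have not carried out.

\begin{thebibliography}{99}

\bibitem{ABBRS} L.-P. Arguin, D. Belius, P. Bourgade, M. Radziwi{\l}{\l}, K. Soundararajan, \emph{Maximum of the Riemann zeta function on a short interval of the critical line}, Comm. Pure Appl. Math. 72 (2019).

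\bibitem{BRS} J. Bourgain, Z. Rudnick, P. Sarnak, \emph{Spatial statistics for lattice points on the sphere I: Individual results}, Bull. Iranian Math. Soc. 43 (2017).

\bibitem{dF} A. de Faveri, \emph{The variance of closed geodesics in balls and annuli on the modular surface}, Adv. Math. 403 (2022).

\bibitem{Der} B. Derrida, \emph{Random-energy model: an exactly solvable model of disordered systems}, Phys. Rev. B 24 (1981).

\bibitem{DI} J.-M. Deshouillers, H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).

\bibitem{Duke} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988).

\bibitem{GS} A. Granville, K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. 13 (2003).

\bibitem{Guo} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $GL(2)$}, Duke Math. J. 83 (1996).

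\bibitem{Har} A. J. Harper, \emph{The typical size of character and zeta sums is $o(\sqrt x)$}, arXiv:2301.04390.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995).

\bibitem{HL} J. Hoffstein, P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D. Goldfeld, J. Hoffstein and D. Lieman, Ann. of Math. 140 (1994).

\bibitem{HR} P. Humphries, M. Radziwi{\l}{\l}, \emph{Optimal small scale equidistribution of lattice points on the sphere, Heegner points, and closed geodesics}, Comm. Pure Appl. Math. 75 (2022).

\bibitem{Iwa} H. Iwaniec, \emph{On the order of vanishing of modular $L$-functions at the critical point}, S\'em. Th\'eor. Nombres Bordeaux 2 (1990).

\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Kim} H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, with Appendix 2 by H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003).

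\bibitem{Kis} N. Kistler, \emph{Derrida's random energy models}, Lecture Notes in Math. 2143, Springer, 2015.

\bibitem{Li10} X. Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010).

\bibitem{Li24} X. Li, \emph{Moments of quadratic twists of modular $L$-functions}, Invent. Math. 237 (2024).

\bibitem{Lut} C. Lutsko, \emph{Average variance bounds for integer points on the sphere}, arXiv:2402.12822.

\bibitem{RS} M. Radziwi{\l}{\l}, K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015).

\bibitem{Ram} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $SL(2)$}, Ann. of Math. 152 (2000).

\bibitem{RW} D. Ramakrishnan, S. Wang, \emph{On the exceptional zeros of Rankin--Selberg $L$-functions}, Compositio Math. 135 (2003).

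\bibitem{Shu} A. Shubin, \emph{Variance estimates in Linnik's problem}, arXiv:2108.00726.

\bibitem{Sou} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. 152 (2000).

\bibitem{SY} K. Soundararajan, M. P. Young, \emph{The second moment of quadratic twists of modular $L$-functions}, J. Eur. Math. Soc. 12 (2010).

\bibitem{Ten} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.

\end{thebibliography}

\end{document}
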